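\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmm}{Theorem}
\renewcommand{\theThmm}{\Alph{Thmm}}
\newtheorem{Propp}[Thmm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calf}{\mathcal F}
\newcommand{\scrj}{\mathscr J}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\sm}{\smallsetminus}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}

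\title[Fusion realizable representations]{Fusion realizable representations of sporadic and other finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair $(\Gamma,A)$ is fusion realizable if the abelian $p$-group $A$ occurs in a saturated fusion system as a self-centralizing, non-normal subgroup with automizer $\Gamma$. Oliver restricted the possibilities when $\Gamma$ is a Mathieu group and $A$ is elementary abelian. Assuming $O_p(\Gamma)=1$, we find necessary and sufficient conditions on $A$ for all $26$ sporadic groups, all primes, and $A$ of any exponent. We also prove that for every finite group $\Gamma$ with $O_p(\Gamma)=1$, a realizable $\F_p\Gamma$-module is a 2F-module, or some element of order $p$ has just one nontrivial Jordan block, or $\Gamma$ has a component of type $PSL_2(p^f)$ whose composition factors are polynomial modules.
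\end{abstract}

\maketitle

Let $p$ be a prime, $A$ a finite abelian $p$-group, and $\Gamma\le\Aut(A)$. Following Oliver \cite{O}, a saturated fusion system $\calf$ over a finite $p$-group $S\ge A$ \emph{realizes} $(\Gamma,A)$ if $C_S(A)=A$, $\Aut_\calf(A)=\Gamma$, and $A$ is not normal in $\calf$. The pair is \emph{fusion realizable} if such an $\calf$ exists.

The main result of \cite{O} concerns the case where $A$ is elementary abelian and $\Gamma_0=O^{p'}(\Gamma)$ is a quasisimple cover of a Mathieu group. It gives a short list of candidates for the section $[A,\Gamma_0]/C_{[A,\Gamma_0]}(\Gamma_0)$, mainly by bounding numbers of Jordan blocks. Groups $\Gamma$ with Sylow subgroups of order $p$ were treated in \cite{COS,OR}, and fusion systems built on polynomial modules for $SL_2(q)$ in \cite{CP,GPSB}. Recently, Grazian, Lynd, Parker, Semeraro, and van Beek \cite{GLPSB} studied modules with few Jordan blocks for rank one groups of Lie type and related groups.

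Our first theorem covers all sporadic groups, allows any exponent, determines $A$ itself, and includes the converse. Let $\mathcal C\le\F_3^{12}$ be the ternary Golay code, with its action of $2M_{12}$. The \emph{shortened code} $\mathcal C_0$ is the $\F_3M_{11}$-module of words that vanish at a given coordinate.

\begin{Thmm}[Theorem \ref{t:spor}]\label{ThA}
Let $A$ be a finite abelian $p$-group, and let $\Gamma_0\le\Aut(A)$ be quasisimple, with $\Gamma_0/Z(\Gamma_0)$ sporadic and $O_p(\Gamma_0)=1$. There is a fusion realizable pair $(\Gamma,A)$ with $O^{p'}(\Gamma)=\Gamma_0$ if and only if one of the following holds.
\begin{enuma}
\item $p=2$, and $A$ has exactly one nontrivial composition factor. It is the Todd module for $\Gamma_0\cong M_{22}$, $M_{23}$, or $M_{24}$, or the Golay module for $\Gamma_0\cong M_{24}$.
\item $p=3$, and $A$ has exactly one nontrivial composition factor $V$. Either $\Gamma_0\cong2M_{12}$ and $\dim V=6$; or $\Gamma_0\cong M_{11}$ and $V\cong\mathcal C_0^*$; or $\Gamma_0\cong M_{11}$, $V\cong\mathcal C_0$, and $V$ is a direct summand of $A$.
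\item $p=11$ and $A=C_A(\Gamma_0)\oplus A'$. Either $\Gamma_0\cong J_1$ and $A'$ is its simple module of dimension $7$; or $\Gamma_0\cong2M_{12}$ or $2M_{22}$ and $A'\cong\Lambda/11^n\Lambda$, where $n\ge1$ and $\Lambda$ is a faithful $\Z_{11}\Gamma_0$-lattice of rank $10$.
\end{enuma}
\end{Thmm}

The second theorem applies to arbitrary groups. A faithful $\F_p\Gamma$-module $A$ is a \emph{2F-module} (an \emph{FF-module}) if $|A/C_A(Y)|\le|Y|^2$ (respectively $\le|Y|$) for some elementary abelian $p$-subgroup $1\ne Y\le\Gamma$.

\begin{Thmm}[Theorem \ref{t:gen}]\label{ThB}
Let $\Gamma$ be a finite group with $O_p(\Gamma)=1$, and let $A$ be an $\F_p\Gamma$-module such that $(\Gamma,A)$ is fusion realizable. Then one of the following holds.
\begin{enuma}
\item $A$ is a 2F-module.
\item $p\ge5$, and some element of order $p$ in $\Gamma$ has exactly one nontrivial Jordan block on $A$.
\item $p\ge5$, and $\Gamma$ has a component $K\cong SL_2(q)$ or $PSL_2(q)$, where $q=p^f>p$. Each nontrivial composition factor of $A|_K$ is the module of homogeneous polynomials in $\F_q[x,y]$ of some degree less than $p$.
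\end{enuma}
\end{Thmm}

None of these cases can be omitted: Theorem \ref{ThA} supplies examples for (a) and (b), and \cite{CP} for (c). For quasisimple groups, the simple modules in (a) are classified in \cite{GM1,GM2,GLM}, and those in (b) in \cite{Cr}. So Theorem \ref{ThB} confines the composition factors of realizable modules to known lists, for all quasisimple groups with $O_p=1$. It is only a necessary condition. Outside the sporadic groups, we do not decide which modules on those lists are realized.

The hypothesis $O_p(\Gamma_0)=1$ in Theorem \ref{ThA} cannot be dropped.

\begin{Propp}[Proposition \ref{p:cover}]\label{PrC}
\begin{enuma}
\item Every finite group $\Gamma$ with $p\mid|Z(\Gamma)|$ has a fusion realizable $\F_p\Gamma$-module. For $p=2$ and $\Gamma=2M_{12}$, there is one of dimension $13$.
\item If $\calf$ realizes $(\Gamma,A)$, where $\Gamma_0=O^{p'}(\Gamma)$ is a quasisimple cover of a sporadic group and $A$ is weakly closed in $\calf$, then $O_p(\Gamma_0)=1$.
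\end{enuma}
\end{Propp}

The module for $2M_{12}$ is an exception to \cite[Theorem A]{O} as stated in the arXiv version. The proof given there does not cover a central involution acting as a transvection. By (b), such exceptions disappear when $A$ is required to be weakly closed.

Section \ref{s:back} collects the results that we quote. Section \ref{s:crit} contains the criterion behind both theorems. It sharpens \cite[Proposition 2.2]{O}, whose maximality argument goes back to Goldschmidt \cite[Corollary 4]{Go}, and it supplies a torus element similar to those used in \cite{COS,GPSB}. Theorem \ref{ThA} and Proposition \ref{PrC} are proved in Section \ref{s:spor}, and Theorem \ref{ThB} in Section \ref{s:gen}. Four individual modules are handled in the appendix.

\medskip
\noindent\textbf{Notation and terminology:} We follow \cite{AKO} for fusion systems, and \cite{Atlas} for sporadic groups. We write $A$ additively when it is viewed as a module, and then $[a,t]=(t-1)a$. For a $p$-element $t$ acting on an $\F_p$-space $V$, $\scrj_V(t)=\dim(C_V(t)\cap[V,t])$ is the number of nontrivial Jordan blocks. Dimensions are over $\F_p$. Also, $B^\#=B\sm\{1\}$. A subgroup $P\le S$ is \emph{conjugate into $A$} if $\Hom_\calf(P,A)\ne\varnothing$. Numbers in \cite{O} refer to the arXiv version.

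\section{Background definitions and results}\label{s:back}

\begin{Lem}\label{l:fus}
Let $\calf$ be a saturated fusion system over $S$, and let $A\le S$ be abelian.
\begin{enuma}
\item If $A$ is strongly closed, it is normal in $\calf$ \cite[I.4.7]{AKO}.
\item If $A$ is not weakly closed, it has an $\calf$-conjugate $U\ne A$ with $[U,A]\le U\cap A$ \cite[2.2(a)]{O}.
\item If $A$ is weakly closed and $P$ is conjugate into $A$, there is $\varphi\in\Hom_\calf(N_S(P),S)$ such that $\varphi(P)\le A$ and $\varphi(P)$ is fully normalized \cite[1.4, 1.8]{O}.
\item If $A$ is weakly closed and $C_S(A)=A$, there is a finite group $N$ with $S\in\Syl_p(N)$, $A\trianglelefteq N$, $C_N(A)=A$, and $\calf_S(N)=N_\calf(A)$ \cite[I.4.9]{AKO}.
\item Let $D\le S$, and let $\Theta\le\Aut(D)$ be a $p$-group containing $\mathrm{Inn}(D)$. If $D$ is fully $\Theta$-normalized, then each element of $\Aut_\calf(D)$ that normalizes $\Theta$ extends to an $\calf$-automorphism of $N_S^\Theta(D)$, by \cite[I.5.2]{AKO} and the extension axiom.
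\end{enuma}
\end{Lem}

The next statement is a case of \cite[Proposition 5.1]{BLO}.

\begin{Prop}\label{p:BLO}
Let $G$ be a finite group, $S\in\Syl_p(G)$, and $C_p\times C_p\cong P\le S$. If $P\in\Syl_p(C_G(P))$ and $\Aut_G(P)$ is a Borel subgroup of $\Aut(P)$, then $\calf_S(G)$ and $\Aut(P)$ generate a saturated fusion system.
\end{Prop}

A \emph{spread} in an elementary abelian group $V$ of order $q^2$ is a set of $q+1$ subgroups of order $q$ that meet pairwise trivially. The following comes from the theorems of Skornyakov--San Soucie and Artin--Zorn on projective planes \cite[Chapter VI]{HP}.

\begin{Prop}\label{p:spread}
Let $W_1\ne W_2$ be members of a spread in $V$. For $i=1,2$, let $X_i\le\Aut(V)$ have order $q$, preserve the spread, and centralize $W_i$ and $V/W_i$. Then $V$ can be identified with $\F_q^2$ so that the spread is the set of lines and $\gen{X_1,X_2}=SL_2(q)$.
\end{Prop}

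\begin{Prop}\label{p:data}
Let $K$ be a quasisimple cover of a sporadic group, and let $V$ be a faithful simple $\F_pK$-module.
\begin{enuma}
\item $V$ is not an FF-module for any $G\le GL(V)$ with $F^*(G)=K$ \cite{GM2,MS}.
\item If $V$ is a 2F-module, then $p\le3$, and $(K,\dim V)$ is among the following \cite{GM1,GM2,GLM}:
\begin{align*}
p=2:\quad&(M_{12},10),\ (M_{22},10),\ (3M_{22},12),\ (M_{23},11),\\
&(M_{24},11),\ (J_2,12),\ (Co_2,22),\ (Co_1,24);\\
p=3:\quad&(M_{11},5),\ (2M_{12},6).
\end{align*}
\item $K/Z(K)$ is generated by two conjugates of any element of prime order at least $5$, with three allowed for the Monster. For $M_{11}$ and $M_{12}$, two also suffice for order $3$ \cite[Theorem 3.1]{DPZ}.
\item $H^1(K;V)$ has order $p$ for the Golay module of $M_{22}$, the Todd module of $M_{24}$, and $\mathcal C_0$. It is zero for the duals of these, for the modules of $M_{23}$ and $2M_{12}$ in {\rm(b)}, and for the $7$-dimensional $\F_{11}J_1$-module \cite[6.1]{MS}, \cite[Table A.3]{Li}.
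\item Suppose $K=O^{p'}(G)$ for some $G\le GL(V)$, that $T=\gen t\in\Syl_p(G)$ has order $p\ge5$, that $\Aut_G(T)=\Aut(T)$, and that $\scrj_V(t)=1$. Then $p=11$, and either $K\cong J_1$ and $\dim V=7$, or $K\cong2M_{12}$ or $2M_{22}$ \cite[Proposition 7.1]{COS}.
\end{enuma}
\end{Prop}

\section{A criterion for realizing representations}\label{s:crit}

\begin{Defi}
A \emph{uniform pair} for $(\Gamma,A)$ consists of an abelian $p$-subgroup $1\ne B\le\Gamma$ and a subgroup $Z\le C_A(B)$ such that
\[ C_{A/Z}(t)=C_{A/Z}(B)\quad\text{and}\quad|C_{A/Z}(t)|=|B|\qquad\text{for all $t\in B^\#$.} \]
Set $q=|B|$, $A_0=Z$, and $A_{i+1}/A_i=C_{A/A_i}(B)$. The \emph{length} of the pair is the least $k$ with $A_k=A$.
\end{Defi}

Suppose $\calf$ realizes $(\Gamma,A)$ and $A$ is weakly closed. By Lemma \ref{l:fus}(a), some subgroup $U\nleq A$ is conjugate into $A$. Call such a $U$ \emph{extremal} if $|U\cap A|$ is maximal and, subject to this, $|U|$ is maximal. For $U$ extremal and $Z=U\cap A$, we have:
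\begin{equation}\label{e:max}
\text{if $P$ is conjugate into $A$ and $|P\cap A|>|Z|$, then $P\le A$.}
\end{equation}

\begin{Prop}\label{p:unif}
Assume $\calf$ realizes $(\Gamma,A)$.
\begin{enuma}
\item If $A$ is not weakly closed, there is a uniform pair of length $1$.
\item If $A$ is weakly closed and $U$ is extremal, then $(\Aut_U(A),U\cap A)$ is a uniform pair of length at least $2$. There is $\varphi\in\Hom_\calf(UA_1,S)$ such that $\varphi(U)\le A$ and $\varphi(A_1)$ is extremal.
\end{enuma}
\end{Prop}

\begin{proof}
For (a), take $(\Aut_U(A),U\cap A)$ with $U$ as in Lemma \ref{l:fus}(b).

For (b), set $Z=U\cap A$, so that $\Aut_U(A)\cong U/Z$. Fix $t\in U\sm Z$, and define $C$ by $C/Z=C_{A/Z}(t)$. Then $C>Z$, since $|A|\ge|U|>|Z|$. Both $C$ and $U$ normalize $Z\gen t$. By Lemma \ref{l:fus}(c), there is a morphism $\varphi$ defined on $CU$ with $\varphi(Z\gen t)\le A$, and then $\varphi(U)\le A$ by \eqref{e:max}.

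The group $(C\cap\varphi^{-1}(A))U$ is conjugate into $A$, so $C\cap\varphi^{-1}(A)=Z$ by \eqref{e:max}. Since $[C,U]\le C$ and $\varphi([C,U])\le[S,A]\le A$, it follows that $[C,U]\le Z$. Thus $C/Z=C_{A/Z}(U)$ does not depend on $t$.

Also, $\varphi(C)\nleq A$ and $|\varphi(C)\cap A|=|Z|$. Hence $|C|\le|U|$, and $C<A$ because $A$ is weakly closed. Choose $a\in A\sm C$ with $[a,U]\le C$. Then $u\mapsto[a,u]$ induces an injection $U/Z\to C/Z$. So $|U|=|C|$, and (b) follows.
\end{proof}

\begin{Lem}\label{l:unif}
Let $(B,Z)$ be a uniform pair, and let $t\in B^\#$.
\begin{enuma}
\item $A_{i+1}=\{a\in A\mid[a,t]\in A_i\}$ for all $i\ge0$. Also, $|A_i/A_{i-1}|\le q$ for $1\le i\le k$, with equality if $i<k$. If $k\ge2$, then $B$ is elementary abelian.
\item Let $V$ be a $B$-invariant subquotient of $A$, and let $\bar Z\le C_V(B)$ be the subgroup induced by $Z$. Then
\[ |C_V(t)\cap[V,t]|\le|V/(\bar Z+[V,t])|=|C_{V/\bar Z}(t)|\le q. \]
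\item If $k\ge3$ and $q>p$, then $k\le p$ and $pA\le A_1$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Suppose $i\ge1$ and $[a,t]\in A_i$. For $s\in B$ we have $[a,s,t]=[a,t,s]\in A_{i-1}$, so $[a,s]\in A_i$ by induction. This proves the first statement, and shows that $t-1$ embeds $A_{i+1}/A_i$ in $A_i/A_{i-1}$. For $a\in A_{i+1}\sm A_i$, the map $s\mapsto[a,s]$ embeds $B$ in $A_i/A_{i-1}$. Its image has exponent $p$ if $pa\in A_i$.

\textbf{(b)} The number of fixed points of an automorphism does not increase on passing to a subquotient \cite[A.4]{O}. The rest follows from $|V|=|C_V(t)|\,|[V,t]|$.

\textbf{(c)} Since $t^p=1$, we have $(t-1)^p=-p(t-1)u$ for some $u\in1+(t-1)\Z[t]$. As $C_A(t)\le A_1$,
\[ (t-1)^{p-1}a\equiv-pua\pmod{A_1}\qquad\text{for all $a\in A$.} \]
This gives $pA\le A_1$ if $k\le p$. If $a\in A_{p+1}\sm A_p$, it shows that $t\mapsto(t-1)^{p-1}a\in A_2/A_1$ takes the constant nonzero value $-pa$ on $B^\#$. But this is a homogeneous polynomial function of degree $p-1$ on $B$. Since $B$ has rank at least $2$, its values sum to zero, a contradiction.
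\end{proof}

For the rest of this section, $\calf$ realizes $(\Gamma,A)$ with $A$ weakly closed. We take $N$ as in Lemma \ref{l:fus}(d), so $N/A=\Gamma$. For extremal $U$, let $(B,Z)$ be its uniform pair and set $D=UA_1$. Then $Z\le Z(D)$, and $D/Z=U/Z\times A_1/Z$ is elementary abelian. The numbers $|A_i|$ are the same for all extremal subgroups.

\begin{Lem}\label{l:D}
Assume $|A_2/A_1|=q$. Let $\Sigma$ consist of $A_1$ and the $A_2$-conjugates of $U$, and set $X=\Aut_{A_2}(D)$.
\begin{enuma}
\item The members of $\Sigma$ form a spread in $D/Z$. They are the only subgroups of order $|U|$ between $Z$ and $D$ that are conjugate into $A$.
\item There is $X\le L_0\le\Aut_\calf(D)$ that centralizes $Z$ and induces $SL_2(q)$ on $D/Z\cong\F_q^2$, with $\Sigma$ as the set of lines.
\item $N_N(D)$ normalizes $Z$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} For $a\in A_2\sm A_1$ and $t\in U\sm Z$, we have $[a,t]\in A_1\sm Z$. So $\Sigma$ gives a spread. Let $W$ be any subgroup as in the statement. Then $W\cap W_1>Z$ for some $W_1\in\Sigma$. Some morphism defined on $D$ sends $W_1$ into $A$, and by \eqref{e:max} it sends $WW_1$ into $A$. If $W\ne W_1$, then $WW_1\cap A_1>Z$ by comparing orders. So $WW_1\le A\cap D=A_1$ by \eqref{e:max}, which is absurd.

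\textbf{(b)} The morphism $\varphi$ of Proposition \ref{p:unif}(b) maps $D$ onto the corresponding group for the extremal subgroup $\varphi(A_1)$. Pulling back the analogue of $X$, we get $X'\le\Aut_\calf(D)$ that centralizes $U$ and $D/U$ and acts on $D/Z$ with order $q$. By (a), $X$ and $X'$ preserve $\Sigma$. Apply Proposition \ref{p:spread}, and take $L_0=\gen{X,X'}$.

\textbf{(c)} Let $\mathscr W$ be the set of normal subgroups of $D$ of order $|U|$ that are conjugate into $A$. Let $A_1\ne W\in\mathscr W$. Then $|W\cap A_1|\ge|Z|$ by comparing indices, so $W$ is extremal and $D=WA_1$. Since $[W,A_1]\le W\cap A$, the groups $A_1$, $A_2$, and $D$ defined by $W$ are the same as those defined by $U$. Fix $a\in A_2\sm A_1$ and $t\in U\sm Z$, and set $v=[a,t]$. Then $v=[a,t']$ for some $t'\in W\sm A$, so $v\notin W$. Thus $A_1$ is the only member of $\mathscr W$ that contains $v$.

Let $s\in N_N(D)$, and suppose $U'=sUs^{-1}\ne U$. Choose $\alpha\in L_0$ with $\alpha(U)=A_1$. By (a) applied to $\alpha(U')$, the members of $\mathscr W$ that contain $\alpha(U\cap U')$ cover $D$. Hence so do those that contain $U\cap U'$. One of these contains $v$, so $U\cap U'\le A_1$. Since $|U\cap U'|\ge|Z|$, we get $Z=U\cap U'=U'\cap A=sZs^{-1}$.
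\end{proof}

\begin{Prop}\label{p:torus}
Assume $p$ is odd and $k\ge3$. The extremal subgroup $U$ can be chosen so that the following hold, where $Q=\{s\in N\mid[s,Z]=1,\ [s,D]\le Z\}$.
\begin{enuma}
\item We can identify $B$ and $A_i/A_{i-1}$ $(1\le i<k)$ with $\F_q$, and $A/A_{k-1}$ with a subgroup of $\F_q$, so that each commutator map $A_{i+1}/A_i\times B\to A_i/A_{i-1}$ is multiplication.
\item $Q\le S$, and there is a $p'$-element $h\in N$ that normalizes $U$ and centralizes $Z$ and $Q/D$. For a generator $\lambda$ of $\F_q^\times$, it acts on $B$ as $\lambda^{-1}$ and on $A_i/A_{i-1}$ as $\lambda^i$.
\item There is $w\in\Aut_\calf(Q)$ such that $w(U)=A_1$ and $w(x)\in xZ$ for all $x\in C_Q(h)$.
\end{enuma}
\end{Prop}

\begin{proof}
Lemma \ref{l:D}(b) gives the identifications in (a) for $B$, $A_1/Z$, and $A_2/A_1$. Embed each later factor in the preceding one by taking commutators with the element $t_1\in B$ that corresponds to $1\in\F_q$. Then (a) follows by induction from $[a,t,t_1]=[a,t_1,t]$.

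For $Z'\le D'\le S$, set $Q(D',Z')=\{s\in S\mid[s,Z']=1,\ [s,D']\le Z'\}$. Choose $U$ with $|Q(D,Z)|$ maximal. We claim that
\begin{equation}\label{e:Q}
|Q(\psi D,\psi Z)|\le|Q(D,Z)|\qquad\text{for all $\psi\in\Hom_\calf(D,S)$.}
\end{equation}
The group $Q(\psi D,\psi Z)$ contains $\psi D$ and normalizes $\psi A_1$. So there is a morphism $\chi$ defined on it with $\chi\psi A_1\le A$. By \eqref{e:max}, $D$ is not conjugate into $A$. Hence $\chi\psi U$ is extremal, with associated groups $\chi\psi Z$ and $\chi\psi D$. This proves \eqref{e:Q}.

The group $Q$ centralizes $B$, $Z$, and $A_1/Z$, and hence all $A_i/A_{i-1}$. So it is a $p$-group. Conjugating it into $S$ and using \eqref{e:Q}, we see that $Q=Q(D,Z)$. Also, \eqref{e:Q} says that $D$ is fully $\Theta$-normalized, where $\Theta$ is the group of automorphisms that centralize $Z$ and $D/Z$. By Lemma \ref{l:fus}(e), each element of $L_0$ extends to $Q$.

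Let $L\le\Aut_\calf(Q)$ be generated by the conjugates of $\Aut_{A_2}(Q)$ under all such extensions. Since $[Q,A_2]\le Q\cap A=A_1$, the group $L$ centralizes $Z$ and $Q/D$. It induces $SL_2(q)$ on $D/Z$, and the kernel is a $p$-group. Choose $\eta\in L$ of order $q-1$ acting as $\lambda$ on $A_1/Z$ and as $\lambda^{-1}$ on $U/Z$. By the Frattini argument, some $w\in N_L(\gen\eta)$ exchanges $U$ and $A_1$. It normalizes $C_Q(\eta)$ and centralizes $Q/D$. Since $C_D(\eta)=Z$, it centralizes $C_Q(\eta)/Z$.

It remains to extend $\eta$. Choose $\chi\in\Hom_\calf(N_S(A_1),S)$ with $\chi A_1$ fully normalized. Then $\chi A=A$. By \eqref{e:max}, $A$ is strongly closed in the saturated system $N_\calf(\chi A_1)$, and hence normal in it. So $\chi\eta\chi^{-1}$ extends to $\chi(Q)A$, and $\eta$ extends to $QA$. Thus $\eta$ is conjugation by an element of $N$, whose $p'$-part we take for $h$. Its action on the factors $A_i/A_{i-1}$ follows from (a).
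\end{proof}

From now on, $(B,Z)$ is a pair given by Proposition \ref{p:unif}, chosen as in Proposition \ref{p:torus} when that applies. We also write $h$ for its image in $\Gamma$. If $k\ge3$ and $q>p$, then $k\le p$. So each $\lambda^i$ with $1\le i\le k$ has order at least $(q-1)/p>\sqrt q-1$, and generates the field $\F_q$. Hence:
\begin{equation}\label{e:simple}
\text{if $k\ge3$ and $q>p$, each $A_i/A_{i-1}$ is a simple $\gen h$-module of order $q$.}
\end{equation}

\section{Representations of sporadic groups}\label{s:spor}

\begin{Lem}\label{l:large}
Let $p\ge5$, let $K$ be a quasisimple cover of a sporadic group, and let $V$ be a nontrivial simple $\F_pK$-module. Let $B\le K$ be elementary abelian of order $p^f>1$. Assume that $\scrj_V(t)\le f$ for $t\in B^\#$, and that the powers of some automorphism of $K$ permute $B^\#$ transitively. Then $f=1$. If $p^2\mid|K|$, then $p=5$, $K\cong2J_2$, and $\dim V=6$.
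\end{Lem}

\begin{proof}
We may assume $p^2\mid|K|$, so $p\le13$. By Proposition \ref{p:data}(c), $\dim V\le2f(p-1)$, or $\dim V\le3f(p-1)$ for the Monster. Here $f\le4$, and $f\le2$ except for $Co_1$, $HN$, $Ly$, and the Baby Monster at $p=5$, and the Monster \cite[Table 5.6.1]{GLS}. Comparison with the minimal degrees in \cite{Ja} leaves the stated case, and the cases
\[ (K/Z(K),p,f)=(J_2,5,2),\quad(Suz,5,2),\quad(Co_1,7,2),\quad(Co_1,5,3). \]
In the first three, $B$ is a Sylow subgroup. It contains elements of order $p$ whose centralizers have different orders, contrary to transitivity. In the last, $|B^\#|=124$ does not divide $|\Aut(Co_1)|$.
\end{proof}

\begin{Prop}\label{p:nec}
Assume $\calf$ realizes $(\Gamma,A)$, where $\Gamma_0=O^{p'}(\Gamma)$ is a quasisimple cover of a sporadic group. If $B\cap O_p(\Gamma_0)=1$, then $O_p(\Gamma_0)=1$, and one of the cases of Theorem \ref{ThA} holds.
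\end{Prop}

\begin{proof}
The group $B$ acts faithfully on each nontrivial $\Gamma_0$-composition factor $V$ of $A$. If $k=1$, it acts quadratically, so it is elementary abelian in all cases. By Proposition \ref{p:data}(a),
\begin{equation}\label{e:noFF}
|V/C_V(B)|>q.
\end{equation}
In particular $k\ge2$, and $A$ is weakly closed. Fix $t\in B^\#$.

\step{Case 1: $p\le3$.} We first show that $|A/C_A(B)|\le q^2$. This is clear if $k=2$, so assume $k\ge3$.

If $q=p$, then $\dim[V,t]\le p-1$ by Lemma \ref{l:unif}(b). This contradicts \eqref{e:noFF} for $p=2$, and Proposition \ref{p:data}(b,c) for $p=3$. So $q>p$, and Lemma \ref{l:unif}(c) gives $p=k=3$ and $3A\le A_1$. By \eqref{e:noFF}, $\Gamma_0$ acts trivially on $3A$. So $3[A,t]=0$, and hence $(t-1)^3A=0$. By \eqref{e:simple}, $(t-1)^2A$ covers $A_1/Z$. Thus $B$ centralizes $A_1$, which has index $q^2$.

By \eqref{e:noFF}, $A$ therefore has exactly one nontrivial composition factor $V$, and it is listed in Proposition \ref{p:data}(b). Lemmas \ref{l:unif}(b) and \ref{l:app} exclude $M_{12}$, $J_2$, $Co_2$, and $Co_1$ for $p=2$. By Lemma \ref{l:unif}(b), the triples $(t,B,\bar Z)$ belong to the set $\mathscr R_T^+(V)$ of \cite[2.3]{O}, for a Sylow subgroup $T\ge B$. That set is empty for the Golay modules of $M_{22}$ and $M_{23}$ and for the module of $3M_{22}$ \cite[3.2]{O}. So $V$ is one of the modules in Theorem \ref{ThA}(a,b).

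Set $A'=[A,\Gamma_0]$ and $C=C_A(\Gamma_0)$. Since $\Gamma_0$ is perfect, $A'=[A',\Gamma_0]$ and $A'/(A'\cap C)\cong V$. Also $pA'\le C$ is a quotient of $A'$, so $pA'=0$. The cohomology exact sequences embed $A/(A'+C)$ in $H^1(\Gamma_0;V)$, and the dual of $A'\cap C$ in $H^1(\Gamma_0;V^*)$. These groups are unchanged on factoring out the kernel of the action on $V$. By Proposition \ref{p:data}(d), one of the following holds.
\begin{enumerate}[\rm(I)]
\item $A=V\oplus C$.
\item $A=A'+C$, where $A'$ is the nonsplit extension with submodule $\F_p$ and quotient $V$.
\item $A'=V$, and $\widehat V=A/C$ is the nonsplit extension with submodule $V$ and quotient $\F_p$. Then $A$ is the fibre product of $\widehat V$ and $A/V$ over $\F_p$.
\end{enumerate}
For $z\in O_p(\Gamma_0)$, the endomorphism $z-1$ factors through a map $A/(A'+C)\to A'\cap C$. One of these two groups is zero, so $O_p(\Gamma_0)=1$. A central $p'$-element that centralizes $V$ is also trivial. So $\Gamma_0$ acts faithfully on $V$.

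It remains to exclude (III) for $V=\mathcal C_0$. Here $q=9$, since $\dim[V,t]\ge3$. After changing signs, $B$ permutes nine coordinates of $\mathcal C$ as the translation group of an affine plane, and fixes the other three. As $\mathcal C$ has minimal weight $6$, $C_{\mathcal C}(B)$ has dimension $1$. It follows that $\mathcal C$ does not split over $\mathcal C_0$, so $\widehat V\cong\mathcal C$. It also follows that $\bar Z\le C_{\mathcal C}(B)\le[\mathcal C,t]$.

Each of the three nontrivial $\gen t$-orbits, together with the three fixed coordinates, is a hexad. The corresponding words are independent and fixed by $t$. So $|\mathcal C/(\bar Z+[\mathcal C,t])|=|C_{\mathcal C}(t)|\ge27$, contrary to Lemma \ref{l:unif}(b).

\step{Case 2: $p\ge5$.} By Proposition \ref{p:data}(b), $k\ge3$, so $h$ exists. By Lemma \ref{l:large}, $q=p$. Thus $t$ has one nontrivial Jordan block on each $\Gamma$-composition factor on which $\Gamma_0$ acts nontrivially, and such a factor is absolutely simple for $\Gamma_0$. By Lemma \ref{l:large} and Proposition \ref{p:data}(e), either $p=5$ and $\Gamma_0\cong2J_2$, or $p=11$ and $\Gamma_0\cong J_1$, $2M_{12}$, or $2M_{22}$.

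In the last two cases the factors are faithful of dimension at most $20$. So they have dimension $10$, or possibly $12$ for $2M_{12}$ \cite{JLPW}. The $10$-dimensional modules are the reductions of $\Z_{11}$-lattices $\Lambda$, on which $\gen t$ acts as on $\Z_{11}[\zeta_{11}]$.

In all cases $A=C_A(\Gamma_0)\oplus A'$, where $A'$ has no trivial composition factor. For $J_1$ this follows from Proposition \ref{p:data}(d), and otherwise $A'=[A,Z(\Gamma_0)]$. On $V=\Omega_1(A')$, the rank of $t-1$ is at most $p-1$. On each composition factor it exceeds $(p-1)/2$, by Proposition \ref{p:data}(c). So $V$ is simple. Multiplication by powers of $p$ then shows that $A'$ is homocyclic, say of exponent $p^n$, with all composition factors isomorphic to $V$.

Suppose $\dim V=6$ or $12$. Then $V$ has an invariant nondegenerate form, respectively alternating or symmetric, which $h$ multiplies by a scalar. The Jordan type of $t$ is respectively $(4,1,1)$ or $(11,1)$. Write $V+Z=A_j$, so $j\in\{3,4\}$ or $j\in\{10,11\}$. The eigenvalues of $h$ on $V$ are $\lambda,\dots,\lambda^j$, together with $1$'s. Since $C_V(t)\le(V\cap Z)+[V,t]$, the element $h$ centralizes $C_V(t)/(C_V(t)\cap[V,t])$. The form is nondegenerate on this nonzero space, so $h$ is an isometry.

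In dimension $6$, the eigenvalue $1$ has multiplicity $3$, which is impossible in a symplectic group. If $j=11$, then $\lambda$ and $\lambda^{-1}$ have different multiplicities, which is also impossible. If $j=10$, then $h^5$ is an involution whose $(-1)$-eigenspace has dimension $5$. It inverts $t$, so it induces an outer automorphism. But the isometries normalizing $2M_{12}$ form the reduction of the real group generated by the monomial group $2M_{12}$ and $H/\sqrt{12}$, for a Hadamard matrix $H$. An outer involution in that group has trace in $\Z\cap\sqrt3\,\mathbb Q=\{0\}$, so its eigenspaces have dimension $6$. Hence $\dim V=7$ or $10$.

The group $[A',t]$ has exponent $p^n$. It is a $\Z_p[\zeta_p]$-module whose socle has order $p$, by Lemma \ref{l:unif}(b). If $n\ge2$, it therefore has rank $p-1=10$. So $n=1$ for $J_1$.

If $\dim V=10$, then $\End(V)$ is the sum of the scalars and a module that is free over $\gen t$. Thus $H^1(\Gamma_0;\End(V))=0$, and $V$ has only one lift to $\Z/p^n$. So $A'\cong\Lambda/p^n\Lambda$.
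\end{proof}

\begin{Thm}\label{t:spor}
Theorem \ref{ThA} holds.
\end{Thm}

\begin{proof}
Necessity is Proposition \ref{p:nec}. For the converse, summands with trivial action can be added by taking direct products of fusion systems.

Let $p\le3$. Then $A$ has one of the forms (I)--(III). The relevant simple modules and nonsplit extensions occur as self-centralizing subgroups, which are not strongly closed, in the following groups (see \cite{Atlas}, and \cite{Otodd} for $p=3$). By Proposition \ref{p:data}(d), the blank entries do not arise.
\[
\begin{array}{c|l|ccc}
p&\Gamma_0,\ V&\text{(I)}&\text{(II)}&\text{(III)}\\\hline
2&M_{22},\ \text{Todd}&Fi_{22}&2Fi_{22}&\\
2&M_{23},\ \text{Todd}&Fi_{23}&&\\
2&M_{24},\ \text{Todd}&Fi_{24}'&&Fi_{24}\\
2&M_{24},\ \text{Golay}&Co_1&2Co_1&\\
3&M_{11},\ \mathcal C_0&Co_3&&\text{excluded}\\
3&M_{11},\ \mathcal C_0^*&Suz&3Suz&\\
3&2M_{12},\ \dim V=6&Co_1&&
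\end{array}
\]
In (II), take the central product of the listed group with $C_A(\Gamma_0)$. In (III), take the fibre product of $Fi_{24}$ and $A/V$ over $C_2$.

Let $p=11$ and $A=A'$. Examples of this kind appear in \cite{COS,OR}; here is a direct construction. Let $\gen t\in\Syl_p(\Gamma_0)$, and let $M$ be the normalizer of $\Gamma_0$ in $\Aut(A)$. The isomorphism class of $A$ is invariant under $\Aut(\Gamma_0)$, and $\Aut(\Gamma_0)$ induces all automorphisms of $\gen t$ \cite{Atlas}. Also, $C_M(\Gamma_0)$ consists of the scalars, so $M/\Gamma_0$ is abelian. Let $\Gamma/\Gamma_0$ be its Hall $p'$-subgroup. Then $G=A\rtimes\Gamma$ and $P=C_A(t)\times\gen t$ satisfy the hypotheses of Proposition \ref{p:BLO}. The resulting fusion system realizes $(\Gamma,A)$.
\end{proof}

\begin{Prop}\label{p:cover}
Proposition \ref{PrC} holds.
\end{Prop}

\begin{proof}
\textbf{(a)} Let $z\in Z(\Gamma)$ have order $p$. Choose $H\le\Gamma$ with $H\cap\gen z=1$ such that $\Gamma/\gen z$ acts faithfully on $I=\Gamma/H\gen z$. One can always take $H=1$, and for $2M_{12}$ one can take $H=M_{11}$. The monomial representation embeds $\Gamma$ in $\gen z\wr\Sym(I)$, with $z$ diagonal.

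Let $\widehat P=D_{16}$ if $p=2$, and let $a$ be a noncentral involution. If $p$ is odd, let $\widehat P=C_p^3\rtimes\gen a$, where $a$ has order $p$ and acts with one Jordan block. Set $P=\widehat P/Z(\widehat P)$, and identify $Z(P)$ with $\gen z$. The diagonal copy of $P$ and the group $\Gamma$ generate a central product $P\circ\Gamma\le P\wr\Sym(I)$. Let $G$ be its preimage in $\widehat P\wr\Sym(I)$, and set $A=Z(\widehat P)^I\times\gen a$, with $a$ diagonal.

The normalizer in $P\circ\Gamma$ of the image $\gen{\bar a}$ of $A$ is $\gen{\bar a}\times\Gamma$. So $N_G(A)/A\cong\Gamma$. This group acts faithfully on $A$, because $\Gamma/\gen z$ acts faithfully on $I$ and $a$ does not centralize $Z_2(\widehat P)$. Finally, $A$ is not normal in $O_p(G)$. So the fusion system of $G$ realizes $(\Gamma,A)$, and $\dim A=|I|+1$.

\textbf{(b)} By Proposition \ref{p:nec}, it suffices to rule out an element $1\ne t\in B\cap O_p(\Gamma_0)$. The group $O_p(\Gamma_0)$ is cyclic and $B$ is elementary abelian. So $B/\gen t$ acts faithfully on each nontrivial composition factor $V$. By Proposition \ref{p:data}(a), $|V/C_V(B)|>q/p$ unless $B=\gen t$. In either case $|V|>q$.

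By Lemma \ref{l:unif}(b), $\Gamma_0$ therefore centralizes $C_{[A,t]}(t)$. The powers of $t-1$ filter $[A,t]$ with factors that embed in this group. So $\Gamma_0$ centralizes $[A,t]\cong A/C_A(t)$. Hence $k=2$, $V$ is a subquotient of $C_A(t)\le A_1$, and $B$ centralizes $Z+[A,t]>Z$. This gives $|V/C_V(B)|\le q/p$, so $B=\gen t$.

Now $|A/Z|=p^2$ and $A_1=C_A(t)$. Let $N_0\le N$ be the preimage of $\Gamma_0$. Then $O^p(N_0)$ centralizes $AU/A$ and $A/A_1$, and hence $AU/A_1$. So it normalizes $D$, and by Lemma \ref{l:D}(c) it normalizes $Z$. Thus the perfect group $\Gamma_0$ acts on $A/Z$ with trivial composition factors, while $t$ acts nontrivially. This is impossible.
\end{proof}

\section{Representations of arbitrary finite groups}\label{s:gen}

Throughout this section, $\calf$ realizes $(\Gamma,A)$, where $A$ is elementary abelian and \emph{not a 2F-module}, and $O_p(\Gamma)=1$. Then $k\ge3$, since otherwise $|A/C_A(B)|\le q^2$. If $q=p$, a generator of $B$ has one nontrivial Jordan block. In that case $p\ge5$, since the block has size at most $p$, and Theorem \ref{ThB}(b) holds.

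So we assume $q=p^f>p$, and hence $3\le k\le p$. Write $\F_q(i)$ for $\F_q$ with $h$ acting as $\lambda^i$. By \eqref{e:simple},
\[ A_i=Z\oplus V_1\oplus\dots\oplus V_i,\qquad V_i\cong\F_q(i),\qquad Z=C_A(h). \]
The $V_i$ are pairwise nonisomorphic, except that $V_p\cong V_1$ if $k=p$. Set $Z_0=[A_1,B]\le Z$.

\begin{Lem}\label{l:flag}
\begin{enuma}
\item There is an additive surjection $\pi\colon\F_q\to Z_0$ with $[y,t]=\pi(yt)$ for $y\in A_1/Z$ and $t\in B$. If $Z_0\ne0$, then $C_A(B)=Z$ and $k<p$. Also, $p\ge5$ and $[A_2,B]=V_1\oplus Z_0$.
\item The flag $0\le Z_0<A_1<\dots<A_k$ is determined by any one element of $B^\#$.
\item $\Aut_\Gamma(B)\le\Gamma L_1(q)$. Each Sylow $p$-subgroup of $C_\Gamma(B)$ is $h$-invariant, and centralizes $[A_2,B]/Z_0$ and $A_i/A_{i-1}$ for $i\ge2$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} The formula holds since $[\lambda y,\lambda^{-1}t]=[y,t]$. If $k=p$, then $Z_0=(t-1)^pA=0$. If $p=3$, it follows that $|A/C_A(B)|=q^2$, which we have excluded. The commutator map $A_2/A_1\times B\to A_1/Z_0$ is biadditive and $h$-equivariant. Its component in $Z/Z_0$ is zero, since $\F_q(2)\not\cong\F_q(1)$.

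\textbf{(b)} For $t\in B^\#$, we have $A_1=C_A(t)+(t-1)^{k-1}A$ and $Z_0=(t-1)A_1$. Now use Lemma \ref{l:unif}(a).

\textbf{(c)} By (b), $N_\Gamma(B)$ preserves the field multiplication $A_3/A_2\times B\to A_2/A_1$. So it acts semilinearly on $B$, and $C_\Gamma(B)$ acts by $\F_q$-scalars on $A_2/A_1$. Applying $t-1$, the same holds on the other factors named in (c). On the remaining factors $A_1/[A_2,B]$ and $Z_0$, the element $h$ acts trivially. Hence $[C_\Gamma(B),h]\le O_p(C_\Gamma(B))$.
\end{proof}

\begin{Lem}\label{l:R}
Let $R\le\Gamma$ be an $h$-invariant $p$-subgroup with $B\le Z(R)$, and set $C=C_R(h)$. Then $R=B\times C$. Each element of $C$ that centralizes $Z$ lifts to $C_Q(h)$.
\end{Lem}

\begin{proof}
Let $\widetilde R\le N$ be the preimage of $R$, and write $U=Z\times U_0$ with $U_0\cong B$ invariant under $h$. For $s\in\widetilde R$ and $t\in U_0$, write $sts^{-1}=a_s(t)t$. Then $a_s\colon B\to A$ is a cocycle, so $(u-1)a_s(t)=(t-1)a_s(u)$ for $t,u\in B$.

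If $a_s$ takes values in $A_i$ with $i\ge2$, this shows that $a_s(t)\equiv ct$ modulo $A_{i-1}$, for some $c\in\F_q$. If $i<k$, we can make $c=0$ by multiplying $s$ by an element of $A_{i+1}$. For $i=k$, the map $s\mapsto c$ defines an $h$-equivariant homomorphism $\theta\colon R\to\F_q(k+1)$. So if $\theta$ is trivial, then $\widetilde R=A\,N_{\widetilde R}(D)$.

\step{Step 1: $\theta$ is trivial.} Comparing digits in base $p$, cyclically modulo $q-1$, gives:
\begin{equation}\label{e:dig}
\text{if $0\le i\le k$ and $ip^a\equiv k+(k+1)p^b\pmod{q-1}$, then $i=1$ and $k<p$.}
\end{equation}
Indeed, the left side has at most one nonzero digit. The right side is not $0$ modulo $q-1$, and it has a single nonzero digit only when $k<p$ and it is congruent to $2k+1$ or to $p$. Since $k<2k+1<2p$, the first alternative forces $2k+1=p$.

Set $\mathcal E=\End_B(A)$, and let $J$ be the ideal of maps with image in $[A_2,B]$. Each element of $J$ kills $[A,B,B]\ge[A_2,B]$, so $J^2=0$. Since $V_k+Z$ generates $A$ as a $B$-module, $\mathcal E/J$ embeds in
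\[ \Hom(V_k,A/[A_2,B])\oplus\Hom(Z,A_1/[A_2,B]). \]
By \eqref{e:dig}, $\mathcal E/J$ has no $\gen h$-composition factor in common with $\F_q(k+1)$. When $k=p$, neither has $J$, which embeds in $\Hom(V_p\oplus Z,V_1)$.

The group $R/(R\cap(1+J))$ lies in $1+\mathfrak n$, for an $h$-invariant nilpotent subalgebra $\mathfrak n$ of $\mathcal E/J$. So its $\gen h$-composition factors occur in $\mathcal E/J$. If $\theta$ is nontrivial, it follows that $k<p$, and that $R\cap(1+J)$ contains a simple submodule $Y\cong\F_q(k+1)$, of order $q$.

If $Z_0\ne0$, restriction maps $Y-1$ into $\End(Z)$, where $h$ acts trivially. So $Y$ centralizes $Z+[A,B,B]=A_{k-2}$. If $Z_0=0$, then $Y$ centralizes $[A,B]$. The image of $Y-1$ in $\Hom(Z,V_1)$ is then zero or an $\F_q$-line, so $|Z/C_Z(Y)|\le q$. In both cases $|A/C_A(Y)|\le q^2=|Y|^2$, a contradiction.

\step{Step 2.} By Lemma \ref{l:D}(a,c), $N_{\widetilde R}(D)$ normalizes $Z$ and permutes $\Sigma\sm\{A_1\}$, on which $A_2$ is transitive. Hence $\widetilde R=AQ_0$, where $Q_0=N_{\widetilde R}(D)\cap N_{\widetilde R}(U)$. This group is $h$-invariant, and centralizes $D/Z$ by Lemma \ref{l:flag}(c). Since $h$ centralizes $Z$, we have $[Q_0,h]\le Q$. By coprime action,
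\[ [Q_0,h]=[Q_0,h,h]\le[Q,h]\le D. \]
Thus $[R,h]=B$ and $R=B\times C$. Also $C$ is the image of $C_{Q_0}(h)$, which gives the last statement.
\end{proof}

\begin{Lem}\label{l:conj}
In the situation of Lemma \ref{l:R}, each $\Gamma$-conjugate $B'\le R$ of $B$ is equal to $B$ or contained in $C$.
\end{Lem}

\begin{proof}
The group $C$ normalizes $Z$ and centralizes $V_i$ for $i<p$. If $k=p$, then $[V_p,C]\le V_1$.

Suppose $t'=tc\in B'$, with $t\in B^\#$ and $c\in C$. Then $t'-1$ and $t-1$ induce the same maps $A_{i+1}/A_i\to A_i/A_{i-1}$. So $C_A(t')+(t'-1)^{k-1}A\le A_1$, with equality by comparing orders. Hence $(t'-1)A_1$ has order $|Z_0|$. It contains $(t'-1)V_1=Z_0$, so $[Z,c]\le Z_0$, and $B'$ has the same flag as $B$.

In particular $B'$ acts faithfully on $A/A_1$, so $B'\cap C=1$. The projection $Y$ of $B'$ to $C$ is elementary abelian of order $|B:B\cap B'|$. Suppose $Y\ne1$.

\step{Case 1: $k<p$.} Then $Z_0\ne0$, so $Z'=C_A(B')$ has index $q$ in $A_1$. The group $B\cap B'$ centralizes $Z+Z'$. For a linear functional $\ell$ with $\ell\pi\ne0$, the pairing $\ell\pi(yt)$ on $\F_q$ is nondegenerate. Hence $|Z+Z':Z|\le|B:B\cap B'|=|Y|$. Since $Y$ centralizes $[A,h]$ and $Z\cap Z'$, we get $|A/C_A(Y)|\le|Y|$, a contradiction.

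\step{Case 2: $k=p$.} Take $t'=tc$ as above with $c\ne1$. Since $Z_0=0$, we have $C_A(c)=A_{p-1}$. Lift $c$ to $\tilde c\in C_Q(h)$, and $t$ to $u\in U$. Then $\tilde c^{\,p}\in C_A(h)=Z$, and so $(u\tilde c)^p\in Z$.

Some $N$-conjugate $x$ of an element of $U$ lifts $t'$, say $x=au\tilde c$ with $a\in A$. From $x^p=1$ we get $(t'-1)^{p-1}a\in Z$. Thus $a\in A_{p-1}=Z+(t'-1)A$, and $x$ is $A$-conjugate to an element of $U\tilde c$. Applying $w$ from Proposition \ref{p:torus}(c), we obtain an element $y\in A_1\tilde c$ that is conjugate into $A$.

Choose a morphism $\varphi$ on $A_{p-1}\gen y$ with $\varphi(y)\in A$, and set $W=\varphi(A_{p-1})$. By \eqref{e:max}, $W\nleq A$, and hence $|W\cap A|\le|Z|$. So $\overline W=\Aut_W(A)$ has order at least $q^{p-1}$, and
\[ |A/C_A(\overline W)|\le|A/(W\cap A)|=q\,|\overline W|\le|\overline W|^2. \]
This is again a contradiction.
\end{proof}

\begin{Lem}\label{l:comp}
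\begin{enuma}
\item Every $h$-invariant $p$-subgroup $R\ge B$ of $\Gamma$ centralizes $B$.
\item $B\trianglelefteq C_\Gamma(t)$ for each $t\in B^\#$.
\item $B$ lies in a component $K$ of $\Gamma$, and $h$ normalizes $K$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Write $R_1=C_R(B)=B\times C$, and set $R_2=N_R(R_1)$. Exactly one factor of an $R_2\gen h$-chief series of $R_1$ is not centralized by $h$. Each $R_2$-conjugate of $B$ covers this factor, so it is not contained in $C$. By Lemma \ref{l:conj}, $R_2$ normalizes $B$. Since $B$ is a simple $\gen h$-module, $R_2$ centralizes it. So $R_2=R_1$, and hence $R=R_1$.

\textbf{(b)} Let $M\le\Gamma$ be the stabilizer of the flag in Lemma \ref{l:flag}(b). It contains $h$ and $C_\Gamma(t)$, and $B\le O_p(M)$. By (a), Lemma \ref{l:conj} applies to $O_p(M)$. So an $M$-conjugate of $B$ that contains $t$ is equal to $B$.

\textbf{(c)} As $B$ is noncyclic, $O_{p'}(\Gamma)$ is generated by its centralizers of elements of $B^\#$. So it centralizes $B$, by (b). Let $E$ be the product of the components of order divisible by $p$. Then $Z(E)$ is a $p'$-group, and $F^*(\Gamma)\le E\,O_{p'}(\Gamma)$. Either $B\le E$ or $B\cap E=1$.

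Suppose $B\cap E=1$, and let $P_0\in\Syl_p(C_E(B))$. By Lemmas \ref{l:flag}(c) and \ref{l:R}, $P_0$ is centralized by $h$. Let $P\ge P_0$ be a $B$-invariant Sylow $p$-subgroup of $E$. If $P>P_0$, there is $s\in N_P(P_0)\sm P_0$ with $[s,B]\le P_0$. By Lemma \ref{l:conj}, applied to $BP_0$, the element $s$ normalizes $B$. Then $[s,B]\le B\cap E=1$, a contradiction. So $B$ centralizes $P$.

By a theorem of Gross \cite{Gr}, if $p$ is odd and $O_{p'}(G)=1$, every automorphism of $G$ of $p$-power order that centralizes a Sylow $p$-subgroup is inner. Applying this to $E/Z(E)$, we see that $B$ induces inner automorphisms on $E$. So $B\le E\,C_\Gamma(F^*(\Gamma))\le E\,F(\Gamma)$, and hence $B\le E$ after all.

Let $B_i$ be the projection of $B$ to the component $K_i$. If some $t\in B^\#$ centralizes $K_i$, then so does $B$, by (b) and since $\Aut_\Gamma(B)$ is solvable. So each $B_i$ is trivial or isomorphic to $B$. By Lemma \ref{l:R}, $[\prod B_i,h]=B$. An $h$-orbit of $\ell\ge2$ nontrivial factors would contribute $q^\ell$ to the order of this commutator, or $q^{\ell-1}$ if $(q-1)\mid\ell$. Both exceed $q$. So $h$ normalizes each nontrivial $B_i$, and then $B_i=[B_i,h]=B$.
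\end{proof}

\begin{Thm}\label{t:gen}
Theorem \ref{ThB} holds.
\end{Thm}

\begin{proof}
We must show that (c) holds under the assumptions of this section. Let $K$ be as in Lemma \ref{l:comp}(c), and set $\bar K=K/Z(K)$. Since $Z(K)$ is a $p'$-group, we may regard $B$ as a subgroup of $\bar K$. It is normal in $C_{\bar K}(t)$ for each $t\in B^\#$. We use the classification of finite simple groups. By Lemma \ref{l:large}, $\bar K$ is not sporadic.

\step{Case 1: $\bar K$ is alternating.} Since $p\ge5$, the group $O_p(C_{\bar K}(t))$ is generated by the $p$-cycles of $t$. It contains $B$ for each $t\in B^\#$. So all elements of $B^\#$ have the same support, and $B$ acts on each nontrivial orbit with order $p$. This is impossible for a noncyclic group.

\step{Case 2: $\bar K$ has Lie type in characteristic $r\ne p$.} If $\bar K={}^2F_4(2)'$, then $p=5$ and $B$ is a Sylow subgroup. Its automizer $4A_4$ is not metacyclic, contrary to Lemma \ref{l:flag}(c). Otherwise, write $\bar K=O^{r'}(\mathbf G^\sigma)$ with $\mathbf G$ simple of adjoint type. Choose $\gen{s,t}\le B$ of order $p^2$.

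Suppose $s\in C_{\mathbf G}(t)^\circ$. Then $\gen{s,t}$ lies in a maximal torus. After changing generators, some root $\alpha$ satisfies $\alpha(t)=1\ne\alpha(s)$. So $s$ acts nontrivially on the simple factor of $C_{\mathbf G}(t)^\circ$ to which $\alpha$ belongs. Hence it acts nontrivially on $H/Z(H)$, where $H$ is the corresponding Lie component of $C_{\bar K}(t)$ \cite[\S\S2.5, 4.2]{GLS}. But $[H,s]\le H\cap B\le O_p(H)\le Z(H)$. The last inclusion holds because $p\ge5$, and ${}^2B_2(2)$ occurs as a Lie component only in ${}^2F_4(2)$.

So $s\notin C_{\mathbf G}(t)^\circ$, and $p$ divides the order of the fundamental group of $\mathbf G$. Thus $\bar K=PSL_n^\varepsilon(r_0)$, and $s$ permutes cyclically the $p$ eigenspaces of a lift of $t$. The center $\mathbf Z$ of $C_{\mathbf G}(t)^\circ$ is a torus of dimension $p-1$ with $|C_{\mathbf Z}(s)|=p$. We have $r_0\equiv\varepsilon\pmod p$, and $|\mathbf Z^\sigma|$ is $(r_0-\varepsilon)^{p-1}$ or $(r_0^p-\varepsilon)/(r_0-\varepsilon)$. Both exceed $p^3$.

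On the other hand, $[\mathbf Z^\sigma,s]\le C_{\bar K}(t)$. So $[\mathbf Z^\sigma,s,s]\le B\cap\mathbf Z\le C_{\mathbf Z}(s)$. Commutation with $s$ has kernel of order $p$ on $\mathbf Z$, so $|\mathbf Z^\sigma|\le p^3$, a contradiction.

\step{Case 3: $\bar K$ has Lie type in characteristic $p$.} By the Borel--Tits theorem \cite[\S3.1]{GLS}, $B\le O_p(P)$ for some $h$-invariant parabolic subgroup $P<K$. Let $B=B_1,\dots,B_m$ be the $P$-conjugates of $B$. By Lemmas \ref{l:R}--\ref{l:comp}, they lie in $Z(O_p(P))$, and $h$ centralizes $B_2,\dots,B_m$. So their product $W$ is direct.

Since $p\ge5$, the group $P_0=O^{p'}(P)$ acts on $W$ as a central product of quasisimple groups, possibly trivial. The normal subgroup of $P$ that normalizes every $B_j$ acts on $W$ as a solvable group. So these two actions commute. If $m\ge2$, choose $g\in P$ with $gBg^{-1}=B_2$. Then $h^{-1}ghg^{-1}\in P$ normalizes every $B_j$, and acts nontrivially on exactly $B_1$ and $B_2$. So $P_0$ permutes $\{B_1,B_2\}$. As its image in $\Aut(W)$ is perfect, $P_0$ normalizes and hence centralizes $B$. The same conclusion holds if $m=1$.

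Thus $B\le Z(T)$ for some $T\in\Syl_p(K)$. By Lemmas \ref{l:flag}(c) and \ref{l:R}, $B\cap[T,T]=1$. But $Z(T)\le[T,T]$ unless $\bar K\cong PSL_2(r_0)$ for some $r_0$ \cite[3.3.1]{GLS}. So $\bar K\cong PSL_2(r_0)$ and $P=N_K(T)$. This group acts irreducibly on $T$, with orbits of length $(r_0-1)/2$ on $T^\#$. Hence $T=W$ and $(q^m-1)/2\le m(q-1)$. This forces $m=1$, so $B=T$ and $r_0=q$.

Finally, let $V$ be a $K\gen h$-composition factor of $A$ on which $K$ acts nontrivially. Over $\overline\F_p$, $V|_K$ is a sum of $d$ simple modules. Each is a twisted tensor product of the same number $e\ge1$ of nontrivial restricted modules. So $V/[V,B]$ has dimension $d$, and $[V,B]/[V,B,B]$ has dimension $de$.

The $B\gen h$-module $V/C_V(B)$ is a subquotient of $A/Z$. It therefore has the form $A_j/A_i$, and all its layers have dimension $f$. Since $C_V(B)\le[V,B]$, we get $d=f$. If $e\ge2$, then $C_V(B)\le[V,B,B]$, and so $de=f$, which is absurd. Hence $e=1$, which gives the modules in (c).
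\end{proof}

\appendix
\section{Four modules in characteristic 2}

\begin{Lem}\label{l:app}
Let $p=2$, and let $V$ be a simple $\F_2K$-module, where $(K,\dim V)$ is $(M_{12},10)$, $(J_2,12)$, $(Co_1,24)$, or $(Co_2,22)$. There is no elementary abelian subgroup $B\le K$ of rank $m\ge1$ such that $|V/C_V(B)|\le|B|^2$ and $\dim[V,t]\le m$ for all $t\in B^\#$.
\end{Lem}

\begin{proof}
Suppose $B$ exists. The $2$-ranks of the four groups are $3$, $4$, $11$, and $10$. If an involution $t$ inverts an element $x$ of odd order, then $\dim[V,t]\ge\frac12\dim[V,x]$.

\step{$M_{12}$:} Each involution inverts an element $x$ of order $5$ \cite[3.1]{O}, and $\dim[V,x]=8$. So $m\ge4$, which is impossible.

\step{$J_2$:} Each involution inverts a nontrivial element of odd order, and every such element $x$ has $\dim[V,x]\ge8$ \cite{JLPW}. So $m=4$. An ordinary character of degree $14$ takes the value $-2$ on the class $2A$, so $B$ contains an element $t$ of class $2B$. This inverts an element of order $7$, which has no fixed points on $V$. So $\dim[V,t]=6>m$.

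\step{$Co_1$:} Let $\mathbb L$ be the Leech lattice, so $V=\mathbb L/2\mathbb L$. An involution of $Co_1$ lifts either to an element with square $-1$, or to a conjugate of the sign change on a Golay word of weight $8$ or $12$ \cite{Atlas}. In the first case $\mathbb L$ is free over $\Z[i]$, so $\dim[V,t]=12$.

For the second, use the filtration of $V$ under $2^{12}{:}M_{24}$, whose layers have dimensions $1,11,11,1$. For a sign change of weight $n\in\{8,12\}$, the maps induced by $t-1$ between consecutive layers have ranks $1$, $n-2$, and $1$. So $\dim[V,t]\ge n$. As $m\le11$, all elements of $B^\#$ lift to involutions of trace $\pm8$, and $m\ge8$.

Such an involution has trace $\binom84-8\binom82+\binom82=-126$ on $\bigwedge^4\mathbb L$, which has rank $10626$. Summing traces over $B$ gives
\begin{equation}\label{e:85}
126(|B|-1)\le10626,\qquad\text{so}\qquad m\le6,
\end{equation}
a contradiction.

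\step{$Co_2$:} This group is the stabilizer of a vector $v\in\mathbb L$ of norm $4$, and $V=\bar v^\perp/\gen{\bar v}$ in $\overline{\mathbb L}=\mathbb L/2\mathbb L$. Passing from $\overline{\mathbb L}$ to $V$ lowers the rank of $t-1$ by at most $2$. So $m\ge6$, and $m\ge10$ if some element of $B$ has trace $0$ on $\mathbb L$.

Suppose $t$ has trace $8$. Then $(t-1)\mathbb L$ lies in the $(-1)$-eigenlattice $\sqrt2E_8$. Each class of that lattice modulo $2$ has a representative $x$ of norm at most $8$. The vector $v+x$ is nonzero of norm less than $16$, so it is not in $2\mathbb L$. Thus $\bar v\notin[\overline{\mathbb L},t]$, and $\dim[V,t]=8$.

The average trace on $B$ is positive, so not every element of $B^\#$ has trace $-8$. Hence $m\ge8$. By the argument for \eqref{e:85}, some element has trace $0$, and so $m=10$.

A Sylow $2$-subgroup lies in the monomial group $2^{10}{:}M_{22}{:}2$. By Proposition \ref{p:data}(a), $B$ is conjugate to its normal subgroup $2^{10}$ of sign changes. The filtration above induces one on $V$, whose layers are simple $M_{22}$-modules of dimensions $1,10,10,1$. Commutation with $B$ maps each of the first three layers nontrivially to the next. So $C_V(B)$ is the bottom layer, and $|V/C_V(B)|=2^{21}>|B|^2$.
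\end{proof}

\end{document}
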